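\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\tfit}{\tau_{\mathrm{fit}\text{-}\Pi}}
\newcommand{\dfit}{d_{\mathrm{fit}\text{-}\Pi}}
\newcommand{\am}{\alpha_*}
\newcommand{\cI}{\mathcal I}

\begin{document}
\title{Hamilton Cycles with Arbitrary Color Patterns\\ in Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Color the edges of the random graph process at random with $r$ colors. Anastos and Frieze found the hitting time for a Hamilton cycle whose colors repeat a fixed word. We treat arbitrary color sequences. For fixed $r$ we give an explicit formula that w.h.p.\ locates the first appearance of all $r^n$ patterns simultaneously, to within $\omega n$ edges for any $\omega\to\infty$. We determine exactly for which patterns the hitting time of Anastos and Frieze remains correct. For every $r\le n$ we show that, with uniform colors, all patterns are present as soon as every color class has minimum degree two.
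\end{abstract}

\section{Introduction}
Several recent papers on randomly colored random graphs ask for a Hamilton cycle whose edges carry prescribed colors in a prescribed order. The usual model is the following. The $N=\binom n2$ pairs of $V=[n]$ arrive in a uniformly random order, and each independently receives the color $c\in[r]$ with probability $\alpha_c>0$. We write $G_t^r$ for the colored graph formed by the first $t$ edges, and put $\am=\min_c\alpha_c$.

A \emph{pattern} is a cyclic sequence $\Pi=(\Pi_i)_{i\in\Z_n}$ of colors. A Hamilton cycle is \emph{$\Pi$-colored} if its vertices can be listed as $(v_i)_{i\in \Z_n}$ so that $v_{i-1}v_i$ has color $\Pi_i$ for all $i$. We call the elements of $\Z_n$ \emph{positions}. A vertex \emph{fits} position $i$ if it lies in two distinct edges of colors $\Pi_i$ and $\Pi_{i+1}$. Let
\begin{align*}
\tau_\Pi&=\min\set{t:G_t^r\text{ has a $\Pi$-colored Hamilton cycle}},\\
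\tfit&=\min\set{t:\text{every vertex of $G_t^r$ fits some position}},
\end{align*}
so that $\tfit\le\tau_\Pi$.

For $r=1$, equality holds w.h.p.\ by the theorem of Ajtai, Koml\'os and Szemer\'edi \cite{AKS} and Bollob\'as \cite{Bol}. Espig, Frieze and Krivelevich \cite{EFK} treated alternating cycles. Anastos and Frieze \cite{AF} proved that w.h.p.\ $\tau_\Pi=\tfit$ when the colors are uniform and $\Pi$ repeats a fixed word of bounded length. Chakraborti, Frieze and Hasabnis \cite{CFH} studied cycles made of $r$ monochromatic paths, and singled out the threshold for an arbitrary pattern as the hardest question in the area.

Frieze and Pegden \cite{FP} showed that any one pattern is present w.h.p.\ above the Hamiltonicity threshold of the rarest color. Frieze \cite[Problem 14]{Fbib} asked whether all patterns are then present simultaneously. Christoph, Martinsson and Milojevi\'c \cite{CMM} proved a result of this kind up to a constant factor: $n$ independent copies of $G_{n,p}$, regarded as $n$ colors, w.h.p.\ contain every pattern if $p\ge C\log n/n$ for a large constant $C$. The corresponding Dirac-type theorem is due to Bowtell, Morris, Pehova and Staden \cite{BMPS}.

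Our first result gives the threshold of every pattern. The \emph{type} of a vertex is the pair $\sigma=(S_0,S_1)$, where $S_j$ is the set of colors in which it has degree exactly $j$. The type $(\emptyset,\emptyset)$ is \emph{trivial}. Position $i$ \emph{admits} $\sigma$ if a vertex of type $\sigma$ fits it. This means that $\Pi_i,\Pi_{i+1}\notin S_0$, and that $\Pi_i\notin S_1$ if $\Pi_i=\Pi_{i+1}$. Put
$$L=\lceil \log n/\log\log n\rceil .$$
The \emph{capacity} $\nu_\Pi(\sigma)$ is the largest number of positions that admit $\sigma$ and are pairwise at cyclic distance at least $L$. For a nontrivial type let $\alpha(\sigma)=\sum_{c\in S_0\cup S_1}\alpha_c$ and
$$\theta_\Pi(\sigma)=\frac{\log n+|S_1|\log\log n-\log(1+\nu_\Pi(\sigma))}{\alpha(\sigma)}.$$
Finally, with maxima taken over nontrivial types and $\max\emptyset=-\infty$, let
$$\theta_0(\Pi)=\max_{\nu_\Pi(\sigma)=0}\theta_\Pi(\sigma),\qquad
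\theta_+(\Pi)=\max_{\nu_\Pi(\sigma)>0}\theta_\Pi(\sigma),\qquad
\theta(\Pi)=\max\set{\theta_0(\Pi),\theta_+(\Pi)}.$$

\begin{thm}\label{Thm1}
Fix $r$ and $\alpha_1,\ldots,\alpha_r$, and let $\omega\to\infty$ arbitrarily slowly. Then w.h.p., simultaneously for all $r^n$ patterns $\Pi$,
$$\Big|\tau_\Pi-\frac n2\,\theta(\Pi)\Big|\le\omega n\qquad\text{and}\qquad\Big|\tfit-\frac n2\,\theta_0(\Pi)\Big|\le\omega n .$$
\end{thm}

The error term cannot be improved in general, since $\tau_\Pi$ fluctuates on the scale $n$ already for a constant pattern. We always have $\theta(\Pi)\le(\log n+\log\log n)/\am$, so the answer to Frieze's question is yes.

Our second result says exactly how far the theorem of \cite{AF} extends: a sequence of patterns satisfies $\tau_\Pi=\tfit$ w.h.p.\ if and only if $\theta_0(\Pi)-\theta_+(\Pi)\to\infty$.

\begin{thm}\label{Thm2}
Fix $r$ and $\alpha_1,\ldots,\alpha_r$.
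\begin{enumerate}[(a)]
\item If $\omega\to\infty$, then w.h.p.\ $\tau_\Pi=\tfit$ simultaneously for all $\Pi$ with $\theta_0(\Pi)-\theta_+(\Pi)\ge\omega$.
\item If $\Pi=\Pi(n)$ and $\theta_0(\Pi)-\theta_+(\Pi)$ is bounded above, then $\liminf\Pr(\tau_\Pi>\tfit)>0$.
\end{enumerate}
\end{thm}

In particular the period may be a power of $n$, and we can identify the best exponent.

\begin{cor}\label{period}
Fix $r\ge2$ and $0<\epsilon<1/r$, and let the colors be uniform. W.h.p.\ $\tau_\Pi=\tfit$ for all patterns of period at most $n^{1/r-\epsilon}$. If $\ell$ divides $n$ and $\ell\ge n^{1/r+\epsilon}$, then some pattern of period $\ell$ satisfies $\tau_\Pi\ge(1+\epsilon)\tfit$ w.h.p.
\end{cor}

For the patterns in Theorem \ref{Thm2}(b) we locate $\tau_\Pi$ only to within $\omega n$. One might guess that its exact value is the first time that the vertices can be matched bijectively to positions that they fit. This is false. Take two equally likely colors, and let $\Pi$ and $\Pi'$ consist of $1$'s except for $k=\lfloor n^{1/4}\rfloor$ separate copies of $22$. In $\Pi$ these are evenly spread, while $\Pi'$ begins with $k$ copies of $2211$. The matching appears at the same moment for both patterns. The maximum defining $\theta$ is attained at the type $(\emptyset,\set1)$, whose capacities are $\Theta(k)$ and $\Theta(k/L)$. So w.h.p.
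$$\tau_\Pi=n\big(\tfrac34\log n+\log\log n\pm\omega\big),\qquad
\tau_{\Pi'}=n\big(\tfrac34\log n+2\log\log n-\log\log\log n\pm\omega\big).$$

Our third result is a hitting time for containing all patterns, and here $r$ may grow with $n$. We also consider the \emph{independent process}, in which the $rN$ colored edges $(e,c)$ arrive in a uniformly random order, so that a pair may acquire several colors. Let $\tau_2$ be the first time that every color class has minimum degree at least two. The hitting time of an event that never occurs is $\infty$.

\begin{thm}\label{Thm3}
Let $1\le r=r(n)\le n$. In the process $G_t^r$ with uniform colors, and also in the independent process, w.h.p.\ $\max_\Pi\tau_\Pi=\tau_2$.
\end{thm}

This gives the sharp form of the theorem of \cite{CMM}.

\begin{cor}\label{indep}
Let $H_1,\ldots,H_n$ be independent copies of $G_{n,p}$ with $p=(2\log n+\log\log n+c_n)/n$, and regard $H_i$ as color $i$. Then
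$$\lim_{n\to\infty}\Pr(\text{there is a $\Pi$-colored Hamilton cycle for every $\Pi$})=
\begin{cases}0&c_n\to-\infty,\\ e^{-2e^{-c}}&c_n\to c,\\ 1&c_n\to+\infty.\end{cases}$$
\end{cor}

\subsection{Directed versions}
Now let the $n(n-1)$ arcs on $V$ arrive in random order and be colored as before. A \emph{directed pattern} prescribes both a color and a direction for each edge of the cycle. As in \cite{AF}, an arc of color $c$ has the \emph{label} $(c,+)$ at its tail and $(c,-)$ at its head, so each position calls for two labels. Define fitting, types, capacities and $\theta_0,\theta_+,\theta$ with the $2r$ labels in place of the colors, giving each of $(c,+)$ and $(c,-)$ the weight $\alpha_c/2$.

\begin{thm}\label{Thm4}
Theorems \ref{Thm1} and \ref{Thm2} hold for directed patterns in the colored random digraph process.
\end{thm}

For $r=1$ this concerns arbitrarily oriented Hamilton cycles. Frieze, P\'erez-Gim\'enez and Pra\l at \cite{FPP} found the hitting times for periodic orientations. Montgomery \cite{Mont} found them for a much wider class, and determined the threshold of every orientation up to a factor $1+o(1)$. Theorem \ref{Thm4} sharpens this last result to an additive error of $\omega n$ arcs. Montgomery also observed that the spacing of the direction changes can affect the hitting time; capacity measures this effect.

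\subsection{Notation and preliminaries}\label{prelim}
Logarithms are natural and $n$ is large. A \emph{colored graph} on $V$ assigns a set $C(e)\subseteq[r]$ to every pair $e$, and $u$ is a \emph{$c$-neighbor} of $v$ if $c\in C(uv)$. For a constant $K\ge1$, a random colored graph with $r\le n$ colors is \emph{$K$-standard} if the sets $C(e)$ are independent, each color lies in $C(e)$ with probability at least
$$p_0=\frac{\log n}{Kn},$$
and any $j\ge1$ given colors all lie in $C(e)$ with probability at most $(K\log n/n)^j$.

We often bound the probability that a given subgraph is present and some given vertices have small degrees. To do so we \emph{disregard} the pairs of the subgraph, and the pairs between those vertices, when counting the degrees. The degrees can only fall, and the events become independent.

We use three known tools. The first is McDiarmid's coupling \cite{McD}, which was applied to patterns in \cite{FP,CMM}.

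\begin{lem}\label{couple}
Suppose that the edges $e$ of a graph $\Gamma$ receive independent random sets $C(e)$, each containing any given color with probability at least $p$. Let $H$ contain each edge of $\Gamma$ independently with probability $p$. Let $\mathcal F$ be a family of subgraphs of $\Gamma$, each with one color specified on every edge. Then the probability that some member of $\mathcal F$ is present with its colors is at least the probability that $H$ contains the underlying graph of some member.
\end{lem}
\begin{proof}
Replace the sets $C(e)$, one at a time, by sets that equal $[r]$ with probability $p$ and are otherwise empty. Given the other sets, the event is either certain or of the form $C(e)\cap D\ne\emptyset$ for some $D\subseteq[r]$. So no replacement increases its probability.
\end{proof}

\begin{lem}[Haxell \cite{Hax}]\label{haxell}
Let $\mathcal H_1,\ldots,\mathcal H_t$ be families of sets of size at most $l$. Suppose that for every nonempty $I\subseteq[t]$ and every set $T$ with $|T|\le2l|I|$, some member of $\bigcup_{i\in I}\mathcal H_i$ is disjoint from $T$. Then one can choose pairwise disjoint sets, one from each $\mathcal H_i$.
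\end{lem}

Write $N(S)$ for the set of vertices outside $S$ with a neighbor in $S$. A graph is \emph{Hamilton-connected} if any two of its vertices are the ends of a Hamilton path.

\begin{lem}[{Dragani\'c, Montgomery, Munh\'a Correia, Pokrovskiy and Sudakov \cite[Theorem 7.1]{DMMPS}}]\label{expander}
There is an absolute constant $C_0\ge2$ with the following property. Suppose that in a graph on $n'\ge3$ vertices $|N(S)|\ge C_0|S|$ whenever $|S|<n'/(2C_0)$, and any two disjoint sets of size at least $n'/(2C_0)$ are joined by an edge. Then the graph is Hamilton-connected.
\end{lem}

The following parameters are used throughout.
\begin{itemize}
\item $\psi=(\log\log n)^{1/10}$ and $\gamma=(\log\psi)^{-1/4}$, so that $1/\psi\ll\gamma\ll1$.
\item $h=\gamma^2\log n$ is a degree threshold. We have $L\ll h\ll\log n$.
\item $\lambda=\lceil L\psi^2\rceil$ is half the length of the paths that cover most vertices.
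\item $s=\lceil n/(L\psi^4)\rceil$ is the scale of our exceptional sets. We have $s\log n\sim n\psi^6$ and $s\lambda\sim n/\psi^2$.
\item $\xi=1/(100C_0)$.
\end{itemize}

\section{Capacity of a pattern}\label{capacity}
In this section $r$ and the $\alpha_c$ are fixed. It is enough to prove Theorems \ref{Thm1} and \ref{Thm2} for $\omega\le\log\log n$, which we assume from now on.

Give the pairs independent uniform arrival times in $[0,n]$, and let $G(d)$ be the colored graph at time $d$. Let $d_\Pi$ and $\dfit$ be the times corresponding to $\tau_\Pi$ and $\tfit$. Put
$$d_-=\tfrac12\log n,\qquad d_+=2\am^{-1}\log n .$$
By Chebyshev's inequality at integer times and monotonicity, w.h.p.\ $G(d)$ has $dn/2\pm n$ edges for all $d\le d_+$. So we may work with $d_\Pi$ and $\dfit$. The type $([r],\emptyset)$ has capacity zero, and hence
$$\log n\le\theta_0(\Pi)\le\theta(\Pi)\le(1+o(1))\am^{-1}\log n.$$
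Thus all the times that concern us lie well inside $[d_-,d_+]$.

Let $\sigma=(S_0,S_1)$ be nontrivial. A vertex is \emph{$\sigma$-poor} if it has degree zero in each color of $S_0$ and degree at most one in each color of $S_1$. Such a vertex fits only positions that admit $\sigma$. Put $\mu_\sigma(d)=n(\log n)^{|S_1|}e^{-\alpha(\sigma)d}$. For every $\Pi$ we have
\begin{equation}\label{mu}
\mu_\sigma(d)=(1+\nu_\Pi(\sigma))\,e^{\alpha(\sigma)(\theta_\Pi(\sigma)-d)} .
\end{equation}
For $d\in[d_-,d_+]$, the probability that a given vertex of $G(d)$ is $\sigma$-poor and the probability that it has type $\sigma$ are both
\begin{equation}\label{prob}
(1+o(1))\,e^{-\alpha(\sigma)d}\prod_{c\in S_1}(\alpha_cd)=\Theta(\mu_\sigma(d)/n).
\end{equation}
This remains true if $O(1)$ pairs at the vertex are disregarded.

\begin{lem}\label{poor}
There is $\kappa>0$, depending only on the $\alpha_c$, such that w.h.p.\ the following hold in $G(d)$ for all integers $d\in[d_-,d_+]$ and all nontrivial $\sigma$.
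\begin{enumerate}[(a)]
\item At most $\omega\mu_\sigma(d)$ vertices are $\sigma$-poor.
\item If $\mu_\sigma(d)\ge\omega$, then at least $\kappa\mu_\sigma(d)$ vertices are $\sigma$-poor.
\item At most $n^{-\am/5}\mu_\sigma(d)$ of the $\sigma$-poor vertices are within distance $\am L/4$ of another one.
\end{enumerate}
\end{lem}
\begin{proof}
Fix $\sigma$, write $\mu=\mu_\sigma(d)$, and let $Y$ count the $\sigma$-poor vertices. Then $\E Y=\Theta(\mu)$, and $\mu$ decreases geometrically in $d$. Disregarding the pair $uv$ shows that $u$ and $v$ are both poor with probability at most $(1-d/n)^{-2}(\E Y/n)^2$. By Chebyshev's inequality,
$$\Pr(|Y-\E Y|\ge\E Y/2)=O(1/\mu+\log n/n).$$
The sum of this over the $d$ with $\mu\ge\omega$ is $o(1)$, which proves (a) and (b) for these $d$. There are $O(\log\omega)$ values of $d$ with $1/\omega\le\mu<\omega$, and for each of them (a) fails with probability $O(1/\omega)$. Over the remaining $d$, the probabilities $\Pr(Y\ge1)=O(\mu)$ sum to $O(1/\omega)$.

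For (c), note that $d^{\am L/4}=n^{\am/4+o(1)}$ and $\mu/n\le n^{-\am/2+o(1)}$. So the expected number of paths of length between $1$ and $\am L/4$ with both ends poor is at most
$$\sum_{j\le\am L/4}nd^j\cdot O(\mu^2/n^2)\le n^{-\am/4+o(1)}\mu .$$
Now apply Markov's inequality and sum over $d$.
\end{proof}

\begin{lem}\label{obstacle}
Assume Lemma \ref{poor}(c), and let $d\in[d_-,d_+]$ be an integer. If more than $9\nu_\Pi(\sigma)/\am+n^{-\am/5}\mu_\sigma(d)$ vertices of $G(d)$ are $\sigma$-poor, then $d_\Pi>d$.
\end{lem}
\begin{proof}
On a $\Pi$-colored Hamilton cycle, more than $9\nu_\Pi(\sigma)/\am$ poor vertices would occupy positions that admit $\sigma$ and are pairwise more than $\am L/4$ apart. By the maximality in the definition of capacity, the positions admitting $\sigma$ are covered by $\nu_\Pi(\sigma)$ intervals of length less than $2L$. Each interval holds at most $8/\am+1\le9/\am$ of these vertices, a contradiction.
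\end{proof}

\begin{cor}\label{lower}
W.h.p.\ every $\Pi$ satisfies $d_\Pi\ge\theta(\Pi)-\omega-1$ and $|\dfit-\theta_0(\Pi)|\le\omega+1$.
\end{cor}
\begin{proof}
Let $\sigma$ attain $\theta(\Pi)$ and let $d=\lfloor\theta(\Pi)-\omega\rfloor$. By \eqref{mu}, $\mu_\sigma(d)\ge e^{\am\omega}(1+\nu_\Pi(\sigma))$, so Lemmas \ref{poor}(b) and \ref{obstacle} give $d_\Pi>d$. Likewise, if $\sigma$ attains $\theta_0(\Pi)$, then at time $\lfloor\theta_0(\Pi)-\omega\rfloor$ there is a $\sigma$-poor vertex, and it fits no position. At time $\lceil\theta_0(\Pi)+\omega\rceil$, Lemma \ref{poor}(a) allows at most $\omega e^{-\am\omega}<1$ vertices of each type of capacity zero. So every vertex then fits some position.
\end{proof}

\section{Outline proof of Theorems \ref{Thm1} and \ref{Thm2}}
For the upper bound we put each vertex of low degree, with two of its neighbors, at a position that it fits. When the capacities are large enough, these positions can be chosen far apart. The main work is Lemma \ref{extend}, which says that every such placement, for every pattern, extends to a Hamilton cycle. That lemma allows any $r\le n$, and it also yields Theorem \ref{Thm3}.

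We follow a scheme of Montgomery \cite{Mont}, in the form developed in \cite{CMM}. One part of the graph is exposed first, and is used deterministically to cover any awkward set of vertices (Lemma \ref{cover}). By Lemma \ref{couple}, the other part may be replaced by an uncolored random graph $H$. With very high probability, $H$ becomes Hamilton-connected once its awkward vertices have been covered. This gives a failure probability of $e^{-\delta n\log n}$ for one pattern, where $\delta$ is a small constant. That is too large for a union bound over $n^n$ patterns, and at the hitting time we cannot compensate by raising the density.

We therefore apply the scheme only to a stretch of about $n/q$ positions, where $q$ is a large prime. The stretch can be colored in at most $n^{n/q}$ ways. A set of $n/q$ vertices fails to serve as an absorber for a given coloring with probability at most $e^{-\delta n\log n/q^2}$. The lines of an affine plane provide $q^2$ such sets whose failures are independent. So they all fail with probability at most $e^{-\delta n\log n}$, where $\delta$ does not depend on $q$, and the union bound succeeds (Lemma \ref{absorb}). The rest of the pattern is embedded by a second use of Lemma \ref{cover}.

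\section{Structural results}\label{structure}
\begin{dfn}
A colored graph is \emph{typical} if it has the following properties.
\begin{description}
\item[(T1)] If $|T|\le n/\psi$, then at most $20|T|/h$ vertices have, for some $c$, at least $h$ $c$-neighbors in $T$.
\item[(T2)] If $|T|\ge\gamma n$ and $c\in[r]$, then fewer than $s$ vertices have fewer than $3h$ $c$-neighbors in $T$.
\item[(T3)] If $A,B$ are disjoint, $|A|\ge n/\psi^2$ and $|B|\ge s$, then every sequence of $2\lambda$ colors appears along a path that alternates between $A$ and $B$ and has both ends in $A$.
\end{description}
\end{dfn}

\begin{lem}\label{typical}
A $K$-standard graph is typical w.h.p.
\end{lem}
\begin{proof}
(T1) Let $|T|=t\ge1$ and $j=\lfloor20t/h\rfloor+1$. Fix $j$ vertices and a color for each. At most $jt$ possible colored edges join one of these vertices to $T$ in its color, and a violation requires at least $jh/2$ of them to be present. Since $2eK/\gamma^2\le\sqrt\psi\le\sqrt{n/t}$, this has probability at most
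$$\Big(\frac{2eKt}{\gamma^2n}\Big)^{jh/2}\le\Big(\frac tn\Big)^{jh/4}.$$
As $t<jh/20$, there are at most $(en/t)^t(nr)^j\le(n/t)^{jh/10}n^{2j}$ choices. The product is at most $(n^2\psi^{-h/10})^j\le n^{-2}$, because $h\log\psi\gg\log n$. Now sum over $t$.

(T2) Fix $c$, $T$ and a set $S$ of size $s$. The number of edges of color $c$ between $S$ and $T\setminus S$ is a sum of independent indicators with mean at least $s\gamma\log n/(2K)$. This is much larger than both $3hs$ and $n$. The Chernoff bound therefore allows a union bound over the at most $r4^n$ choices.

(T3) Fix $A$, $B$ and the sequence. Let $H$ be the random bipartite graph between $A$ and $B$ with edge probability $p_0$. Except with probability $2^ne^{-p_0|A||B|/16}=e^{-\Omega(n\psi^4)}$, any quarter of $A$ is joined in $H$ to any quarter of $B$. In that case run depth first search, as in \cite{BKS}, until at least a quarter of one side is finished. No edge joins a finished vertex to an unvisited one. So less than a quarter of the other side is unvisited, and at least half of that side is on the stack. The stack is then a path with at least $s/2\ge2\lambda+2$ vertices, and it has a subpath of length $2\lambda$ with ends in $A$. By Lemma \ref{couple}, the required colored path exists except with probability $e^{-\Omega(n\psi^4)}$. There are at most $3^nr^{2\lambda}=e^{O(n)}$ choices.
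\end{proof}

The next lemma is essentially taken from \cite{CMM}.

\begin{lem}\label{clean}
Let $m$ be large and let $H$ be a graph on $W$ in which any two disjoint sets of size at least $\xi m$ are joined by an edge. Let $Q\subseteq W$ with $|Q|\ge m/4$. Then there is $X\subseteq W$ with $|X|<\xi m$ such that $H[W']$ is Hamilton-connected whenever $Q\setminus X\subseteq W'\subseteq W\setminus X$.
\end{lem}
\begin{proof}
Let $X$ be a largest set with $|X|\le2\xi m$ and $|N(X)\cap Q|\le C_0|X|$. If $|X|\ge\xi m$, then $|N(X)\cap Q|\ge m/4-3\xi m>2C_0\xi m$, which is impossible. So $|X|<\xi m$.

Let $S\subseteq W'$ be nonempty. If $|S|\le\xi m$, then $|N(X\cup S)\cap Q|>C_0(|X|+|S|)$ by maximality, and so $|N(S)\cap (Q\setminus X)|>C_0|S|$. If $\xi m<|S|<|W'|/(2C_0)$, then $|N(S)\cap W'|\ge|W'|-2|S|\ge C_0|S|$. Finally $|W'|/(2C_0)\ge\xi m$, so Lemma \ref{expander} applies to $H[W']$.
\end{proof}

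For the last lemma of this section we return to the setting of Section \ref{capacity}. Similar statements appear in \cite{AF,CFH}. Put $\eta_0=3^{-r}\am/10$, $\beta=\am/20$ and $g=\lceil2/\beta\rceil$. A vertex is \emph{bad} if, for some $c$, it has at most $2\eta_0\log n$ $c$-neighbors in $G(d_-)$. It is \emph{crowded} if a bad vertex other than itself lies within distance two of it in $G(d_+)$.

\begin{lem}\label{bad}
The following hold w.h.p.
\begin{enumerate}[(a)]
\item There are at most $n^{1-\beta/2}$ bad vertices.
\item Every ball of radius two in $G(d_+)$ contains fewer than $g$ bad vertices.
\item For every integer $d\in[d_-,d_+]$ and nonempty $S\subseteq[r]$, at most $n^{-\beta/2}\mu_{(S,\emptyset)}(d)$ crowded vertices have degree at most $3g$ in $G(d)$ in each color of $S$.
\end{enumerate}
\end{lem}
\begin{proof}
Each color degree in $G(d_-)$ has mean at least $(\am/2-o(1))\log n$. By the Chernoff bound, a vertex is bad with probability at most $n^{-\am/16+o(1)}\le n^{-\beta}$, even if $O(1)$ pairs are disregarded. This gives (a).

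If (b) fails, then $G(d_+)$ contains a tree on at most $2g+1$ vertices, $g$ of which are bad. The expected number of these is $O(nd_+^{2g}n^{-\beta g})=o(1)$.

The expected number of vertices counted in (c) is at most
$$O\big(nd_+^2\cdot n^{-\beta}\cdot d^{3gr}e^{-d\sum_{c\in S}\alpha_c}\big)=n^{-\beta+o(1)}\mu_{(S,\emptyset)}(d).$$
Apply Markov's inequality and sum over $d$ and $S$.
\end{proof}

\section{Proof of Theorems \ref{Thm1} and \ref{Thm2}}\label{main}
We say that \emph{step} $i$ joins positions $i-1$ and $i$, and has color $\Pi_i$.

\begin{dfn}
An \emph{$\eta$-seeding} of a pattern $\Pi$ in a colored graph $G$ consists of at most $n/\log n$ intervals of $\Z_n$, called \emph{seeds}, each with at most three positions, and a placement of distinct vertices at their positions. Writing $Z$ for the set of these vertices, we require the following.
\begin{description}
\item[(S1)] The seeds are at distance at least $10L$ from each other, and some interval of at least $\eta n$ positions meets no seed.
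\item[(S2)] Every vertex outside $Z$ has at least $\eta\log n$ $c$-neighbors outside $Z$, for every $c$.
\item[(S3)] If a step of color $c$ has exactly one end in a seed, then the vertex at that end has at least $\eta\log n$ $c$-neighbors outside $Z$.
\end{description}
\end{dfn}

\begin{lem}\label{extend}
Fix $K\ge 1$ and $\eta>0$, and let $G$ be $K$-standard with $r\le n$ colors. Then w.h.p.\ every $\eta$-seeding of every pattern extends to a bijection $\Z_n\to V$ under which every step not inside a seed becomes an edge of $G$ of the right color.
\end{lem}

We prove this in Sections \ref{frames}--\ref{extension}, where no constant depends on $r$, and then deduce the theorems.

\subsection{Frames}\label{frames}
In this subsection and the next, $G$ is a fixed typical graph and $\pi=(\pi_1,\ldots,\pi_k)$ is a sequence of $k\le n$ colors. Its positions are $0,\ldots,k$, and step $i$ has color $\pi_i$. A \emph{$\pi$-path} on an interval of positions is a placement of distinct vertices under which every step of the interval becomes an edge of the right color.

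Let $A_0,\ldots,A_k,R\subseteq V$. If positions $i,j$ are joined by a step of color $c$, we say that a vertex can \emph{move} from $i$ to $j$ if it has at least $3h$ $c$-neighbors in $A_j\cap R$. We call $(A_i)$ a \emph{frame over $R$} if, for each $i$, every vertex of $A_i$ can move from $i$ to each adjacent position.

\begin{lem}\label{frame}
Let $R_1,R_2\subseteq V$ have size at least $2\gamma n$, and let $J$ be a nonempty set of positions. There are a set $E$ with $|E|\le8s$ and sets $A_i\subseteq V\setminus E$ with $|V\setminus A_i|\le12s$ such that $(A_i)$ is a frame over both $R_1$ and $R_2$, and every vertex outside $E$ lies in $A_i$ for at least half of the $i\in J$.
\end{lem}
\begin{proof}
Start with $A_i=V$ and $B_i=E=\emptyset$, and apply the following operations for as long as possible.
\begin{itemize}
\item If $v\in A_i$ violates the frame condition for $R_1$ or $R_2$, transfer it from $A_i$ to $B_i$.
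\item If $v\notin E$ lies in $B_i$ for more than half of the $i\in J$, add it to $E$ and delete it from every $A_i$.
\end{itemize}
It is enough to show that $|B_i|\le4s$ and $|E|\le8s$ throughout. Suppose that this holds before an operation. Then the at most four sets $A_{i\pm1}\cap R_1$, $A_{i\pm1}\cap R_2$ have size at least $\gamma n$. These sets only shrink, so every vertex of $B_i$, including one about to be added, has fewer than $3h$ neighbors of the relevant color in one of them. By (T2), $|B_i|\le4s$ after the operation. Then $|E||J|/2\le\sum_{i\in J}|B_i|$ gives $|E|\le8s$.
\end{proof}

\begin{lem}\label{grow}
For every $T\subseteq V$ with $|T|\le n/(2\psi)$ there is a set $T'$ with $|T'|\le40|T|/h$ and the following property. Let $(A_i)$ be a frame over a set $R$, let $2L\le|i-j|\le10L$, and suppose that $x\notin T'$ can move from $i$ in the direction of $j$. Consider the $\pi$-paths between $i$ and $j$ that have $x$ at position $i$ and all other vertices in $R\setminus T$. Then at least $n/\psi$ different vertices occur at position $j$.
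\end{lem}
\begin{proof}
Start with $T'=\emptyset$. While some $v\in V\setminus T'$ has at least $h$ neighbors of one color in $T\cup T'$, add it to $T'$. If $|T'|\le|T|$ before an addition, then (T1), applied to $T\cup T'$, gives $|T'|\le40|T|/h\le|T|$ after it. So the final set has the stated size.

Say $i<j$. For $i\le l\le j$, let $Y_l$ be the set of last vertices of those $\pi$-paths on $[i,l]$ that start at $x$ and have a vertex of $(A_{l'}\cap R)\setminus(T\cup T')$ at each later position $l'$. Let $v\in Y_l$ with $l<j$, and fix such a path to $v$. The vertex $v$ has at least $3h$ $\pi_{l+1}$-neighbors in $A_{l+1}\cap R$. Fewer than $h$ of them are in $T\cup T'$, since $v\notin T'$, and at most $10L<h$ are on the path. So $v$ has at least $h$ $\pi_{l+1}$-neighbors in $Y_{l+1}$. By (T1),
$$|Y_{l+1}|\ge\min\set{n/\psi,\ h|Y_l|/20}.$$
The lemma follows since $Y_i=\set x$ and $(h/20)^{2L}\ge n$.
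\end{proof}

\subsection{Covering a prescribed set}
As in \cite{CMM}, we cover most of a given set $X$ by alternating paths and treat the remaining vertices individually. We need to do so with many prescribed ends and with only $o(n)$ extra vertices. Note that $X$ may meet $R$, or even contain it.

\begin{lem}\label{cover}
Let $(A_i)$ be a frame over $R$. Let $\cI$ be a family of at most $s$ intervals of positions, each with at least $10L$ steps and no two sharing a step, and let $P$ be the set of their interior positions. Suppose that distinct vertices, forming a set $Z_0$, have been placed at the end positions, and that each can move into every interval of which it is an end. Let $X,F\subseteq V$ be such that
\begin{enumerate}[(i)]
\item $Z_0$, $F$ and $X\cup R$ are pairwise disjoint, and $|F|\ge7\gamma n$;
\item $n/\psi\le|P|-|X|\le3n/\psi$;
\item every $x\in X$ lies in $A_i$ for at least $n/(2\psi)$ positions $i\in P$.
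\end{enumerate}
Then we can fill $P$ with distinct vertices of $X\cup R\cup F$, using all of $X$, so that every interval of $\cI$ carries a $\pi$-path.
\end{lem}
\begin{proof}
Split $F$ into sets $F_0,F_1,F_2$ of size at least $2\gamma n$.

\medskip\noindent{\bf Step 1: reserving positions.}
Choose a set $J$ of $2s$ positions in $P$, at distance at least $10L$ from each other and from the ends of the intervals. Apply Lemma \ref{frame} to $F_1,F_2,J$, obtaining a set $E$ and a frame $(A_i')$ over both $F_1$ and $F_2$. For each $x\in E\cap X$ choose $i_x\in P$ with $x\in A_{i_x}$, keeping these positions at distance at least $10L$ from each other, from $J$ and from the ends. All these choices can be made greedily, as only $O(sL)=o(n/\psi)$ positions are ever excluded.

\medskip\noindent{\bf Step 2: the ends and the vertices of $E\cap X$.}
An \emph{arm} of a vertex $x$ at position $i$ is a $\pi$-path from $x$ at $i$ to a vertex of $A'_j$ at $j=i\pm2L$, with all vertices other than $x$ in $R$. We identify the arm with its $2L$ vertices other than $x$. We request one inward arm at each end of each interval. For each $x\in E\cap X$ we request two arms in each direction at $i_x$. There are $O(s)$ requests, and each vertex makes at most four.

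Let $I$ be a nonempty set of requests and let $|T|\le4L|I|=O(n/\psi^4)$. The set $T'$ of Lemma \ref{grow} has size less than $|I|/4$, since $L\ll h$. So some request in $I$ is made by a vertex outside $T'$. As $n/\psi>12s$, that lemma gives an arm for this request that avoids $T$. By Lemma \ref{haxell}, all requests can be met by pairwise disjoint arms.

An arm may still pass through another vertex of $E\cap X$. Define a digraph on $E\cap X$ with an arc $x\to y$ when $y$ lies in an arm of $x$. All in-degrees are at most one, so its directed cycles are vertex disjoint, and at most one arc leaving $x$ lies on a cycle. For each $x$ keep one arm in each direction, avoiding the head of that arc if there is one. The arcs arising from the kept arms form an acyclic digraph, so we can order $E\cap X$ with all these arcs pointing forwards.

Place the arms of the vertices of $Z_0$. Then go through $E\cap X$ in order. Whenever $x$ has not yet been placed, put it at $i_x$ and place its two arms. No vertex is placed twice, because the arms are disjoint and those of $x$ contain no earlier member of $E\cap X$. All of $E\cap X$ is now covered.

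\medskip\noindent{\bf Step 3: the rest of $X$.}
Within each interval, call the maximal runs of occupied positions, and the single positions of $J$, \emph{blocks}. There are $O(s)$ of these, and consecutive blocks are at distance at least $5L$. Wherever two consecutive blocks of an interval are more than $10L$ apart, insert a new, empty block. It starts $5L$ after the first, and is as long as possible subject to having at most $2\lambda$ steps and ending at least $5L$ before the second. Repeat until all distances between consecutive blocks lie in $[5L,10L]$.

Call a new block \emph{full} if it has $2\lambda$ steps, and \emph{short} otherwise. A short block is followed by an original block, so there are $O(s)$ short blocks, and $O(n/\lambda)$ blocks in all. Hence all but
\begin{equation}\label{waste}
O(s\lambda+Ln/\lambda)=O(n/\psi^2)
\end{equation}
positions of $P$ lie in full blocks.

Let $X^*$ and $F^*$ denote the currently unused parts of $X$ and $F_0$. We fill the full blocks one at a time. For a block $[i,j]$ put $D=A_i'\cap A_j'$, so that $|V\setminus D|\le24s$, and apply (T3) as follows.
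\begin{enumerate}[(1)]
\item If $|X^*|\ge3n/\psi^2$, split $X^*\cap D$ evenly into $A$ and $B$.
\item If $s\le|X^*|<3n/\psi^2$, take $A=F^*\cap D$ and $B=X^*$.
\item If $|X^*|<s$, split $F^*\cap D$ evenly into $A$ and $B$.
\end{enumerate}
No vertex of $F_0$ is used until $|X^*|<3n/\psi^2$, and by (ii) at most $4n/\psi$ positions are then vacant. So $|F^*|\ge\gamma n$ throughout, and (T3) does apply.

After this $|X^*|<s$. Otherwise rule (3) was never used. Rule (2) takes $\lambda$ vertices of $X^*$ for every $\lambda+1$ of $F^*$, so only $O(n/\psi^2)$ vertices of $F_0$ were used. By \eqref{waste} the full blocks would then contain $|P|-O(n/\psi^2)>|X|$ vertices of $X$, which is absurd.

Fill the short blocks by rule (3), extending the color sequence arbitrarily and keeping an initial part of the path. Each vertex still in $X^*$ is outside $E$, so it lies in $A_j'$ for at least $s$ positions $j\in J$. Place these vertices greedily at such positions, and fill each remaining $j\in J$ from $F^*\cap A_j'$. Now $X$ is covered, and $F_1$ and $F_2$ are untouched.

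\medskip\noindent{\bf Step 4: joining the blocks.}
There remain $O(n/\lambda)$ gaps. Each runs from a vertex $x\in A_i'$ at position $i$ to a vertex $y\in A_j'$ at position $j$, where $5L\le j-i\le10L$. Associate with the gap the interiors of all $\pi$-paths on $[i,j]$ from $x$ to $y$ through $F_1\cup F_2$.

Let $I$ be a nonempty set of gaps and let $|T|\le20L|I|=O(n/\psi^2)$. The set $T'$ of Lemma \ref{grow} has size less than $|I|/2$, and a vertex borders at most two gaps. So some gap in $I$ has $x,y\notin T'$. Lemma \ref{grow} gives paths from $x$ through $F_1\setminus T$ to at least $n/\psi$ vertices at position $i+2L$. It also gives paths from $y$ through $F_2\setminus T$ to at least $n/\psi$ vertices at position $i+2L+1$. By (T3), an edge of color $\pi_{i+2L+1}$ joins these two sets, so this gap can be filled avoiding $T$. By Lemma \ref{haxell}, all gaps can be filled disjointly.
\end{proof}

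\subsection{Construction of the absorber}
Let $G$ be $K$-standard. Fix a prime $q\ge8K/\xi^2$ and put
$$m=n/q,\qquad k=\lfloor m-2n/\psi\rfloor .$$
Partition $V$ as evenly as possible into $q^2$ \emph{cells}, indexed by $\mathbb F_q^2$. A \emph{line} is the union of the cells along one of the $q^2$ non-vertical lines of this plane, so it has $m+O(1)$ vertices. A pair of vertices \emph{belongs} to a line if its ends lie in two different cells of that line. No pair belongs to two lines.

Declare each pair \emph{early} or \emph{late} by an independent fair coin, and let $G'$ be the part of $G$ on the early pairs. Then $G'$ is $2K$-standard.

Let $\pi\in[r]^k$, let $W$ be a set of $k-1$ vertices and let $a,b\notin W$ be distinct. We call $(W,a,b)$ \emph{$\pi$-ready} if $G'$ has a frame $(A_i)$ for $\pi$ over some $R\subseteq W$ such that
\begin{itemize}
\item $|R|\le m/3$, $a\in A_0$, $b\in A_k$, and $|V\setminus A_i|\le12s$ for all $i$;
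\item every vertex of $W$ lies in at least half of $A_1,\ldots,A_{\lceil n/\psi\rceil}$.
\end{itemize}

\begin{lem}\label{absorb}
W.h.p., for every $\pi\in[r]^k$ there is a line $U$ such that, for every $\pi$-ready triple $(W,a,b)$ with $W\subseteq U$, the graph $G$ has a $\pi$-path from $a$ to $b$ with interior $W$.
\end{lem}
\begin{proof}
If $S,S'$ are disjoint subsets of a line, each of size at least $\xi m$, then at least $|S|(|S'|-\lceil m/q\rceil)\ge\xi^2m^2/2$ pairs between them belong to that line. By the Chernoff bound, w.h.p.\ at least $\xi^2m^2/6$ of these pairs are late, for all lines and all such $S,S'$. Condition on coins with this property and on a typical $G'$. This determines the ready triples and does not affect the colors on the late pairs.

Fix $\pi$, a line $U$ and a $\pi$-ready triple with $W\subseteq U$, with its frame $(A_i)$ over $R$. Let $\Gamma_U$ be the graph of late pairs belonging to $U$, and let $H$ contain each of its edges independently with probability $p_0$. Except with probability
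\begin{equation}\label{fail}
3^n\exp(-p_0\xi^2m^2/6),
\end{equation}
any two disjoint subsets of $W$ of size at least $\xi m$ are joined in $H$. Suppose that they are.

Split $W\setminus R$ into sets $F'$ and $Q$ of size at least $m/4$, and apply Lemma \ref{clean} to $H[W]$ and $Q$ to obtain $X$. Put $j=|X|+\lceil2n/\psi\rceil$, and choose distinct $a'\in A_j$ and $b'\in A_{k-10L}$ in $F'\setminus X$. Apply Lemma \ref{cover} in $G'$ to the intervals $[0,j]$ and $[k-10L,k]$, with ends $a,a'$ and $b',b$, and with $F=F'\setminus(X\cup\set{a',b'})$. Condition (i) is clear, (ii) holds as $|P|-|X|=2n/\psi+O(L)$, and (iii) holds as $P\supseteq\set{1,\ldots,\lceil n/\psi\rceil}$.

Let $W'$ be $W$ without the interiors of the two resulting paths. Then $Q\setminus X\subseteq W'\subseteq W\setminus X$, so $H[W']$ has a Hamilton path from $a'$ to $b'$. We obtain a path from $a$ to $b$ with interior $W$, in which every step is either an edge of $G'$ of the right color or an edge of $H$.

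Now consider all paths from $a$ to $b$ with interior $W$ in which every step is either an edge of $G'$ of the right color or a pair of $\Gamma_U$. Let $\mathcal F$ consist of their parts in $\Gamma_U$, colored as $\pi$ requires. By Lemma \ref{couple}, except with probability \eqref{fail}, $G$ has a $\pi$-path from $a$ to $b$ with interior $W$ that uses only early pairs and pairs of $\Gamma_U$.

Say that $U$ \emph{fails} for $\pi$ if such a path is missing for some $\pi$-ready triple with $W\subseteq U$. There are at most $n^22^n$ triples, and $p_0m^2=n\log n/(Kq^2)$. So $U$ fails with probability at most $\exp(-\xi^2n\log n/(7Kq^2))$. The graphs $\Gamma_U$ are edge disjoint, so the $q^2$ lines fail independently. The probability that they all fail for some $\pi$ is therefore at most
$$r^k\exp\Big(-\frac{\xi^2n\log n}{7K}\Big)\le\exp\Big(\Big(\frac1q-\frac{\xi^2}{7K}\Big)n\log n\Big)=o(1).$$
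\end{proof}

\subsection{Proof of Lemma \ref{extend}}\label{extension}
A given vertex has at least $\frac\eta2\log n$ neighbors of a given color in a given line with probability at most $(7K/(q\eta))^{\frac\eta2\log n}$. Choose the prime $q\ge\max\set{8K/\xi^2,2/\eta}$ so large that this is at most $n^{-3}$. Then w.h.p.\ it happens for no vertex, color and line. We may also assume that $G$ and $G'$ are typical and that the conclusion of Lemma \ref{absorb} holds. The rest of the argument is deterministic.

Take a pattern $\Pi$ and an $\eta$-seeding with vertex set $Z$, and note that $|Z|=o(s)$. By (S1) we can rotate $\Z_n$ so that all seeds lie in $[10L,n-k-10L]$. Let $\pi=(\Pi_{n-k+1},\ldots,\Pi_n)$, and let $U$ be the line that Lemma \ref{absorb} gives for $\pi$.

Choose disjoint sets $R',F'\subseteq U\setminus Z$ of size $\lfloor m/3\rfloor$. Apply Lemma \ref{frame} to $\pi$ in $G'$, with $R_1=R_2=R'$ and $J=\set{1,\ldots,\lceil n/\psi\rceil}$. We get a set $E$ and a frame $(A_i')$ over $R'$. As the $A_i'$ avoid $E$, it is also a frame over $R'\setminus E$. Choose distinct $a\in A_0'$ and $b\in A_k'$ in $U\setminus(Z\cup R'\cup F')$. Place $a$ at position $n-k$ and $b$ at position $0$, and regard these as two more seeds. Put
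$$U'=U\setminus(Z\cup E\cup\set{a,b}),\qquad X=V\setminus(U'\cup Z\cup\set{a,b}),$$
$$F=F'\setminus E,\qquad R=V\setminus(U\cup Z)\subseteq X.$$

We apply Lemma \ref{cover} in $G$ to $(\Pi_1,\ldots,\Pi_{n-k})$, with the intervals running from each seed to the next. Since $\frac\eta2\log n\ge3h$, (S2) shows that the sets $A_i=V\setminus Z$ form a frame over $R$. By (S2) and (S3), the end vertices can move into their intervals. Conditions (i) and (iii) are clear, and (ii) holds because
$$|P|-|X|=|U'|-k+1=2n/\psi+O(s).$$
So we can fill the positions $0,\ldots,n-k$ using $Z$, $a$, $b$, all of $X$ and part of $F$.

The set $W$ of unused vertices has size $k-1$ and satisfies $R'\setminus E\subseteq W\subseteq U\setminus E$. Hence $(W,a,b)$ is $\pi$-ready, and the $\pi$-path from $a$ to $b$ with interior $W$ completes the bijection. \qed

\subsection{Reduction to Lemma \ref{extend}}\label{reduction}
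We return to fixed $r$ and $\alpha_c$. We show that w.h.p.\ every $\Pi$ satisfies
\begin{equation}\label{upper}
d_\Pi\le d^*:=\max\set{\dfit,\ \theta_+(\Pi)+\omega}.
\end{equation}
Together with Corollary \ref{lower}, this proves Theorem \ref{Thm1}. It also gives $d_\Pi=\dfit$ whenever $\theta_0(\Pi)-\theta_+(\Pi)\ge2\omega+1$. As $\omega$ is arbitrary, this is Theorem \ref{Thm2}(a).

Assume the conclusions of Lemmas \ref{poor} and \ref{bad} and Corollary \ref{lower}, and that of Lemma \ref{extend} for the $(2/\am)$-standard graph $G(d_-)$ with $\eta=\eta_0$. Fix $\Pi$, write $\nu=\nu_\Pi$ and let $d=\lfloor d^*\rfloor$. We construct an $\eta_0$-seeding in $G(d_-)$ whose seeds are correctly colored paths of $G(d^*)$.

\medskip\noindent{\bf Types.}
Assign a type $\sigma(v)$ to each bad vertex $v$. If $v$ is not crowded, this is its type in $G(d^*)$. If $v$ is crowded, it is $(S,\emptyset)$, where $S$ is the set of colors in which $v$ has degree at most $3g$ in $G(d^*)$. Let $n_\sigma$ count the bad vertices with $\sigma(v)=\sigma$. We claim that
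\begin{equation}\label{demand}
n_\sigma\le3^{-r}\nu(\sigma)/100\qquad\text{for every }\sigma.
\end{equation}
The trivial type has capacity $\lfloor n/L\rfloor$, so there this follows from Lemma \ref{bad}(a). If $\sigma$ is nontrivial and $\nu(\sigma)>0$, then Lemmas \ref{poor}(a) and \ref{bad}(c) and \eqref{mu} give
$$n_\sigma\le(\omega+1)\mu_\sigma(d)\le2(\omega+1)e^{-\am(\omega-1)}\nu(\sigma)=o(\nu(\sigma)).$$
If $\nu(\sigma)=0$, then no vertex of $G(d^*)$ has type $\sigma$, since $d^*\ge\dfit$. Also $d\ge\theta_0(\Pi)-\omega-2$, so $\mu_\sigma(d)\le e^{\omega+2}=n^{o(1)}$. By Lemma \ref{bad}(c), no crowded vertex is assigned $\sigma$. This proves \eqref{demand}.

\medskip\noindent{\bf Positions.}
For each $\sigma$ fix a set $P_\sigma$ of $\nu(\sigma)$ positions that admit $\sigma$ and are pairwise at distance at least $L$. Cut $\Z_n$ into $3^r+1$ nearly equal intervals. For each of the $3^r$ types, at most one interval contains more than half of $P_\sigma$. So some interval $I_0$ contains at most half of every $P_\sigma$.

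Take the bad vertices in order of increasing $\nu(\sigma(v))$. Put each $v$ at a position of $P_{\sigma(v)}\setminus I_0$ at distance at least $11L$ from those already chosen. This is possible: by \eqref{demand} at most $\nu(\sigma(v))/100$ positions have been chosen, and each excludes at most $22$ members of $P_{\sigma(v)}$.

\medskip\noindent{\bf Neighbors.}
For each bad $v$, at position $i$ say, we choose a $\Pi_i$-neighbor $v^-$ and a $\Pi_{i+1}$-neighbor $v^+$ in $G(d^*)$, and place them at $i-1$ and $i+1$. We want all these vertices to be distinct and not bad.

If $v$ is not crowded, then it fits position $i$, and its neighbors are neither bad nor adjacent to another bad vertex. If $v$ is crowded, then it has more than $3g$ neighbors in each required color. A neighbor that is bad or already chosen belongs to $\set{u^-,u,u^+}$ for some bad $u$ within distance two of $v$. By Lemma \ref{bad}(b) there are fewer than $3g$ such neighbors, so we can choose greedily.

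For the same reason, every vertex has fewer than $3g$ neighbors in the set $Z$ of placed vertices. So a vertex that is not bad has at least $2\eta_0\log n-3g\ge\eta_0\log n$ neighbors outside $Z$ in every color of $G(d_-)$. This gives (S2) and (S3), and (S1) holds by the choice of the positions. Lemma \ref{extend} now gives a $\Pi$-colored Hamilton cycle in $G(d^*)$, proving \eqref{upper}. \qed

\subsection{The converse, and periodic patterns}
\begin{proof}[Proof of Theorem \ref{Thm2}(b)]
Let $\sigma_+$ attain $\theta_+(\Pi)$ and put $\nu=\nu_\Pi(\sigma_+)\ge1$. Fix a positive integer $M$ with $\kappa e^{\am M}\ge10/\am$, and let $d=\lfloor\theta_+(\Pi)\rfloor-M$. Then $d\in[d_-,d_+]$. By \eqref{mu}, $\mu_{\sigma_+}(d)\ge e^{\am M}(1+\nu)$, while $\mu_\sigma(d)=O(1)$ for every type of capacity zero.

It is enough to show that every subsequence has a further subsequence along which $\Pr(\dfit\le d<d_\Pi)$ is bounded away from zero. So we may assume that $\sigma_+$ and the set of types of capacity zero do not depend on $n$, and that the expected number of vertices of each type in $G(d)$ has a limit in $[0,\infty]$.

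Prescribe nontrivial types for a bounded number of distinct vertices. Given that there is no edge among them, their types are independent, with the probabilities \eqref{prob}. The probability that there is an edge among them and they have these types is $O(\log n/n)$ times the product of those probabilities. By the method of factorial moments, the counts of the types with finite limits converge jointly to independent Poisson variables. In particular, with probability bounded away from zero no vertex has a type of capacity zero, which means that $\dfit\le d$.

If $\mu_{\sigma_+}(d)\to\infty$, then w.h.p.\ $d_\Pi>d$ by Lemma \ref{poor}(b), Lemma \ref{obstacle} and the choice of $M$, and we are done. Otherwise $\nu$ is bounded, and the count of $\sigma_+$ has a Poisson limit with positive mean. Then, with probability bounded away from zero, $\dfit\le d$ and more than $9\nu/\am+1$ vertices have type $\sigma_+$. Lemma \ref{obstacle} again completes the proof.
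\end{proof}

\begin{proof}[Proof of Corollary \ref{period}]
If $\Pi$ has period $\ell$ and $\nu_\Pi(\sigma)>0$, then $\nu_\Pi(\sigma)\ge\lfloor n/(\ell+L)\rfloor$. So for $\ell\le n^{1/r-\epsilon}$ we have $\theta_+(\Pi)\le(1-r\epsilon+o(1))\log n$. Since $\theta_0(\Pi)\ge\log n$, Theorem \ref{Thm2}(a) applies.

For the second statement, take a bounded word in which every ordered pair of colors appears consecutively, pad it with $1$'s to length $\ell$, and repeat it. Every vertex of degree at least two fits some position, so $\theta_0(\Pi)=\log n+\log\log n$. The type $(\set1,\emptyset)$ has capacity $O(n/\ell)$, so $\theta(\Pi)\ge(1+r\epsilon)\log n-O(1)$. Now apply Theorem \ref{Thm1}.
\end{proof}

\section{Proof of Theorem \ref{Thm3}}
We show that the vertices with few neighbors in some color are so well separated that every pattern can be seeded, and then apply Lemma \ref{extend}.

In the first process give each pair a uniform arrival time in $[0,p_{\max}]$, where $p_{\max}=1/r$. In the independent process do the same for each colored edge, with $p_{\max}=1$. In both cases a given pair has a given color at time $p$ with probability $p$. Put
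$$p_-=\frac{\log(nr/\log n)}n,\qquad p_+=\min\set{p_{\max},\frac{4\log n}n}.$$
At time $\min\set{p_-,p_{\max}}$, the expected number of pairs $(v,c)$ such that $v$ has no $c$-neighbor tends to infinity. Any two of these events have joint probability at most $1+o(1)$ times the product of their probabilities, so w.h.p.\ one of them occurs. If $p_{\max}\le p_-$, then both sides of the theorem are infinite w.h.p., so assume otherwise.

If $p_+<p_{\max}$, then by the first moment method w.h.p.\ all color classes have minimum degree at least two at time $p_+$. There is nothing to prove when $\tau_2=\infty$. We may therefore assume that the graph $G^*$ at step $\tau_2$ satisfies $G^-\subseteq G^*\subseteq G^+$, where $G^\pm$ is the graph at time $p_\pm$. The graph $G^-$ is $2$-standard.

Let $\eta=10^{-3}$. Call $(v,c)$ \emph{low} if $v$ has at most $2\eta\log n$ $c$-neighbors in $G^-$. The \emph{star} of a low pair consists of $v$ and its $c$-neighbors in $G^+$.

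\begin{lem}\label{stars}
W.h.p.\ there are at most $n^{0.1}$ low pairs, their stars are pairwise disjoint, and for all $u$ and $c$ the set of $c$-neighbors of $u$ in $G^+$ meets at most three stars.
\end{lem}
\begin{proof}
A binomial variable with mean $\mu\ge j$ is at most $j$ with probability at most $e^{-\mu}(e\mu/j)^j$. So even if $O(1)$ pairs are disregarded, $(v,c)$ is low with probability at most
$$(1+o(1))\frac{\log n}{nr}(1000e)^{0.002\log n}\le\rho:=\frac{n^{0.02}}{nr}.$$
This gives the first claim.

For $c\ne c'$, the number of vertices joined to $v$ in $G^-$ in color $c$ or $c'$ is binomial with mean $2np_--o(1)$. By the same bound, $(v,c)$ and $(v,c')$ are both low with probability at most $\rho^2$. Hence the expected number of intersecting pairs of stars is at most
$$nr^2\rho^2+(nr\rho)^2(2p_++np_+^2)=o(1).$$

Finally, suppose that the stars are disjoint and the $c$-neighbors of $u$ meet four of them. Three of these avoid $u$. Their centers are joined to $u$ by paths of length one or two that have specified colors and meet only in $u$. The expected number of such configurations is at most
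$$nr\big(nr\rho\,(p_++np_+^2)\big)^3\le n^{2-2.94+o(1)}=o(1).$$
\end{proof}

Assume the conclusion of Lemma \ref{stars}, and that of Lemma \ref{extend} for $G^-$. Let $\Pi$ be any pattern. For the $j$th low pair $(v,c)$, put $v$ at position $20Lj$. For each of the two steps at this position that has color $c$, put a $c$-neighbor of $v$ in $G^*$ at its other end. If both steps have color $c$, use two distinct neighbors, which exist by the definition of $\tau_2$. The resulting seeds lie in disjoint stars and satisfy (S1).

Let $Z$ be their vertex set. Every vertex has at most nine neighbors of any one color in $Z$. So if $(u,c)$ is not low, then $u$ has at least $\eta\log n$ $c$-neighbors outside $Z$ in $G^-$. This gives (S2). A step leaving the seed of $(v,c)$ either starts at $v$ and has a color other than $c$, or starts at another vertex of the star. As the stars are disjoint, in neither case do its starting vertex and color form a low pair. This gives (S3).

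By Lemma \ref{extend}, $G^*$ has a $\Pi$-colored Hamilton cycle. Thus $\max_\Pi\tau_\Pi\le\tau_2$, and the constant patterns give the reverse inequality. \qed

\begin{proof}[Proof of Corollary \ref{indep}]
The graphs $H_i$ are the color classes of the independent process at time $p$. By Theorem \ref{Thm3}, the probability in question is $(1-z)^n+o(1)$, where $z$ is the probability that $G_{n,p}$ has a vertex of degree at most one. If $c_n\to c$, the number of such vertices has mean $(2e^{-c}+o(1))/n$ and second factorial moment $O(n^{-2})$. So $nz\to2e^{-c}$. The other two cases follow by monotonicity.
\end{proof}

\section{Directed versions}
We prove Theorem \ref{Thm4} by listing the changes to Sections \ref{capacity}--\ref{main}. Give the arcs independent uniform arrival times in $[0,2n]$. At time $d$ the expected number of arcs is $d(n-1)/2$, and a given pair carries the label $(c,\pm)$ at a given end with probability $(\alpha_c/2)d/n$. This agrees with the weights of the labels, so \eqref{prob} holds. Distances are measured in the underlying graph, whose edge probability is at most $d/n$.

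Let $C(e)$ be the set of colored arcs on the pair $e$. These sets are independent and satisfy the bounds in the definition of a standard graph, with $2r$ possible elements. Read ``$c$-neighbor of $v$'' as a vertex joined to $v$ by an arc with label $c$ at $v$. When leaving a position along a step, use the label that the step has at that position. In the proof of (T1), each arc is still counted at most twice. In Lemma \ref{couple}, a member of $\mathcal F$ specifies one element of $C(e)$ for each of its pairs. So the auxiliary graphs $H$ remain undirected, and Lemma \ref{clean} is used as before. With these readings, the proofs in Section \ref{capacity} and those of Lemmas \ref{typical}, \ref{bad} and \ref{extend} and Theorem \ref{Thm2}(b) are unchanged.

One new point arises in Section \ref{reduction}. The two arcs by which a vertex fits a position might form a cycle of length two, so that $v^-=v^+$. We therefore also call a vertex crowded if it lies on such a cycle at time $d_+$. This adds $n^{-1+o(1)}\mu_{(S,\emptyset)}(d)$ to the expectation in the proof of Lemma \ref{bad}(c), so that lemma remains true. Distinct arcs at a vertex that is not crowded now lead to distinct neighbors, and Section \ref{reduction} applies as written. \qed

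\end{document}
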